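\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}
\title[Determinant liftability via one identity]{Determinant liftability over
commutative rings via one matrix identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unimodular $2\times 2$ matrix $A$ over a commutative ring is determinant liftable if, modulo $\det(A)$, it agrees with a unimodular matrix of determinant zero. C\u{a}lug\u{a}reanu, Pop and Vasiu characterized this property in three ways, using smooth algebras, locally polynomial algebras and patching. We prove their theorem in a few lines, over every commutative ring, from the identity $MNM=\Tr(MN)M-\det(M)\adj(N)$. The same identity yields their comparison of liftability with extendability to $SL_3$ and, combined with Kaplansky's criterion, their theorem that $J_{2,1}$ domains are elementary divisor domains. It also removes the reducedness hypothesis from their criterion for weak determinant liftability.
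\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Throughout, $R$ is a commutative ring with $1$, and $\mathbb M_2(R)$ is the algebra of $2\times 2$ matrices over it, with identity $I_2$. We write $\Tr$ for the trace and $\adj$ for the adjugate. A tuple or a matrix is \textsl{unimodular} if its entries generate the unit ideal; these tuples and matrices form the sets $Um(R^n)$ and $Um\bigl(\mathbb M_2(R)\bigr)$. Congruences between matrices are meant entrywise. A matrix in $\mathbb M_2(R)$ is {\it non-full} if it is a column times a row, in which case its determinant is $0$.

The following notions come from \cite{CPV1}, Def.\ 1.1 and \cite{CPV2}, Def.\ 1.1.

\begin{definition}\label{def1}
A matrix $A\in Um\bigl(\mathbb M_2(R)\bigr)$ is called:

\medskip \textbf{(1)} extendable (resp.\ simply extendable) if it is the upper left block of a matrix in $SL_3(R)$ (resp.\ of a matrix in $SL_3(R)$ with $0$ in position $(3,3)$);

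\smallskip \textbf{(2)} weakly determinant liftable (resp.\ determinant liftable) if its class modulo $R\det(A)$ contains a matrix (resp.\ a unimodular matrix) of determinant $0$.
\end{definition}

Our aim is a short proof, given in Section \ref{S3}, of the main theorem of C\u{a}lug\u{a}reanu, Pop and Vasiu on determinant liftability (see \cite{CPV2}, Thm.\ 1.2).

\begin{theorem}\label{TH1}
Let $A=\begin{bmatrix} a & b\\ c & d\end{bmatrix}$ be unimodular and put $\delta:=\det(A)$. Each of the four conditions below implies the other three.

\medskip \textbf{(1)} $A$ is determinant liftable.

\smallskip \textbf{(2)} For some $C\in\mathbb M_2(R)$, both $C$ and $A+\delta C$ are unimodular and have determinant $0$.

\smallskip \textbf{(3)} The system $ax+by+cz+dw=1$, $xw-yz=0$ is solvable in $R$.

\smallskip \textbf{(4)} For some $C\in\mathbb M_2(R)$, both $C$ and $A+\delta C$ have determinant $0$.
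\end{theorem}

The proof in \cite{CPV2}, Sects.\ 2 to 4, the only one we know of, establishes $(4)\Rightarrow (3)$ and $(1)\Rightarrow (2)$ by cancelling $\delta$ from an equation. As $\delta$ may be a zero divisor, this takes preparation. The algebra defined by the system (3) is shown to be smooth and, when $\delta=0$, to be a symmetric algebra by the theorem of Bass, Connell and Wright \cite{BCW}. One then passes to a reduced noetherian ring, sorts its minimal primes according to whether they contain $\delta$, and patches solutions over two quotient rings.

We prove $(1)\Rightarrow (3)$ and $(4)\Rightarrow (1)$ instead, and never cancel $\delta$. For the first implication we write a solution down as a product of four matrices. For the second we observe that the matrix $A+\delta C$ of (4) is automatically unimodular. There is no change of base ring and no division into cases.

Our one tool, Lemma \ref{L1}, is a classical form of the Cayley--Hamilton theorem; its determinant zero case is the subject of C\u{a}lug\u{a}reanu's note \cite{cal}. Producing an inner inverse $Y$ of a matrix $B$ from a combination of minors equal to $1$, and passing from $Y$ to $YBY$, are standard in the theory of generalized inverses (cf.\ \cite{BBP}). From \cite{CPV2}, Sect.\ 4 we keep the factorization $A+\delta C=A\bigl(I_2+\adj(A)C\bigr)$ and the choice of $C$ in $(3)\Rightarrow (2)$. The idempotent $BY$ in our proof is an explicit counterpart of the splitting of $R^2$ used at the end of that section. No result of \cite{CPV1} or \cite{CPV2} is assumed in our proofs.

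The method puts all four notions of Definition \ref{def1} in a common form. The next two theorems are proved in Section \ref{S4}.

\begin{theorem}\label{TH2}
A matrix $A\in Um\bigl(\mathbb M_2(R)\bigr)$ has a property listed in the table iff some $X\in\mathbb M_2(R)$ satisfies the conditions heading the row and the column of that property.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & $\Tr(AX)=1$ & $\Tr(AX)\equiv 1$ modulo $R\det(A)$\\ \hline
$X$ is non-full & simply extendable & extendable\\ \hline
$\det(X)=0$ & determinant liftable & weakly determinant liftable
\end{tabular}
\end{center}
\end{theorem}

The upper row of the table restates \cite{CPV2}, Lem.\ 2.2. Comparing the two rows recovers \cite{CPV2}, Thms.\ 1.3, 1.4 and 1.7, which we collect below. As in \cite{CPV1}, Def.\ 1.2, $R$ is a {\it $\Pi_2$ ring} if all its unimodular $2\times 2$ matrices of determinant $0$ are extendable.

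\begin{theorem}\label{TH3}
The following hold for matrices in $Um\bigl(\mathbb M_2(R)\bigr)$.

\medskip \textbf{(1)} Simply extendable matrices are determinant liftable, and extendable matrices are weakly determinant liftable.

\smallskip \textbf{(2)} The determinant liftable matrices coincide with the simply extendable ones iff $R$ is a $\Pi_2$ ring.

\smallskip \textbf{(3)} If all matrices in $\mathbb M_2(R)$ of determinant $0$ are non-full, then the weakly determinant liftable matrices coincide with the extendable ones.
\end{theorem}

We call $R$ a {\it Hermite ring} if every pair in $R^2$ is a multiple of a unimodular pair. It is an {\it elementary divisor ring} if every rectangular matrix over it can be brought, by invertible factors on both sides, to a diagonal form in which each diagonal entry divides the next. Lorenzini's class $J_{2,1}$ lies between these two classes (see \cite{lor}, Def.\ 4.6 and Props.\ 4.8 and 4.11). We use its description in \cite{CPV2}, Def.\ 1.10.

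\begin{definition}\label{def2}
The ring $R$ is a $WJ_{2,1}$ ring if the system
$$ax+by+cz+dw=\Psi,\qquad xw-yz=\Delta$$
is solvable in $R$ whenever $(a,b,c,d)\in Um(R^4)$ and $\Psi,\Delta\in R$. A Hermite $WJ_{2,1}$ ring is called a $J_{2,1}$ ring.
\end{definition}

The principal application in \cite{CPV2} is its Thm.\ 1.11, which we reprove in Section \ref{S6}.

\begin{theorem}\label{TH4}
\textbf{(1)} Over a $WJ_{2,1}$ ring, all unimodular $2\times 2$ matrices are determinant liftable.

\smallskip \textbf{(2)} A $J_{2,1}$ ring is an elementary divisor ring iff it is a $\Pi_2$ ring.

\smallskip \textbf{(3)} Every $J_{2,1}$ domain is an elementary divisor domain.
\end{theorem}

In part (3), `$J_{2,1}$' cannot be weakened to `Hermite', by a recent preprint of H\"agg and M\"ortberg \cite{HM}. Example \ref{EX1} shows that `domain' cannot be weakened to `ring'.

Section \ref{S2} contains the identity. Together with Section \ref{S3} it forms the entire proof of Theorem \ref{TH1}, and the later sections are applications. Among them, Section \ref{S5} extends the criterion of \cite{CPV2}, Thm.\ 6.1 to all commutative rings.

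\section{One identity}\label{S2}

For $M,N\in\mathbb M_2(R)$ we have the usual rules
$$\adj(M)=\Tr(M)I_2-M,\qquad \adj(MN)=\adj(N)\adj(M),$$
$$M\adj(M)=\adj(M)M=\det(M)I_2.$$
The matrix $\adj(M)$ has the same determinant as $M$ and, up to order and sign, the same entries. Moreover,
\begin{equation}\label{EQ1}
\Tr\left(\begin{bmatrix} a & b\\ c & d\end{bmatrix}\begin{bmatrix} x & z\\ y & w\end{bmatrix}\right)=ax+by+cz+dw.
\end{equation}
So $M$ is unimodular iff $\Tr(MN)=1$ for some $N$, and any such $N$ is unimodular too.

\begin{lemma}\label{L1}
For all $M,N\in\mathbb M_2(R)$ we have
$$MNM=\Tr(MN)M-\det(M)\adj(N).$$
In particular, $MNM=M$ if $\det(M)=0$ and $\Tr(MN)=1$.
\end{lemma}

\begin{proof}
We compute
$$\Tr(MN)M-MNM=\adj(MN)M=\adj(N)\adj(M)M=\det(M)\adj(N).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{TH1}}\label{S3}

By Equation (\ref{EQ1}), condition (3) asks for a matrix $X$ with $\Tr(AX)=1$ and $\det(X)=0$.

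\medskip
$(1)\Rightarrow (3)$. Let $B=A+\delta C$ be unimodular with $\det(B)=0$. Then $B=AD$ for $D:=I_2+\adj(A)C$. Choose $Y$ with $\Tr(BY)=1$, so that $BYB=B$ by Lemma \ref{L1}, and put
$$X:=DYBY.$$
Then $\det(X)=0$ because $B$ is a factor of $X$, and $AX=BYBY=BY$ has trace $1$.

\medskip
$(3)\Rightarrow (2)$. As $\Tr(AX)=1$, the matrix $X$ is unimodular. So $C:=-\adj(X)$ is unimodular, and $\det(C)=\det(X)=0$. Lemma \ref{L1} gives
$$AXA=A+\delta C\qquad\text{and}\qquad XAX=X.$$
Thus $A+\delta C$ has determinant $0$, and it is unimodular because $(A+\delta C)X=AXAX=AX$ has trace $1$.

\medskip
$(2)\Rightarrow (4)$. This is trivial.

\medskip
$(4)\Rightarrow (1)$. It is enough to show that the ideal $\mathfrak b$ generated by the entries of $A+\delta C$ is $R$. Modulo $\mathfrak b$ we have $A\equiv-\delta C$. Taking determinants gives $\delta\equiv\delta^2\det(C)=0$, and therefore $A\equiv 0$. As $A$ is unimodular, $\mathfrak b=R$. \qed

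\section{Proofs of Theorems \ref{TH2} and \ref{TH3}}\label{S4}

Let $A$ and $\delta$ be as in Theorem \ref{TH1}. We begin with Theorem \ref{TH2}. Expansion along the last row gives
\begin{equation}\label{EQ2}
\det\begin{bmatrix} a & b & f\\ c & d & -e\\ -t & s & v\end{bmatrix}
=(ae+cf)s+(be+df)t+v\delta=\Tr(AX)+v\delta,
\end{equation}
where $X:=\begin{bmatrix} s\\ t\end{bmatrix}\begin{bmatrix} e & f\end{bmatrix}$ is an arbitrary non-full matrix. This proves the upper row of the table. Its lower left entry is Theorem \ref{TH1}.

For the lower right entry, all congruences are modulo $R\delta$. If $\det(X)=0$ and $\Tr(AX)\equiv 1$, then $AXA$ has determinant $0$, and $AXA\equiv A$ by Lemma \ref{L1}. Conversely, let $B\equiv A$ have determinant $0$. Choose $Y$ with $\Tr(AY)=1$, so that $AYA\equiv A$ by Lemma \ref{L1}. Then $X:=YBY$ has determinant $0$ and $AX\equiv AYAY\equiv AY$, whence $\Tr(AX)\equiv 1$. This proves Theorem \ref{TH2}.

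Parts (1) and (3) of Theorem \ref{TH3} can be read off the table, as non-full matrices have determinant $0$. For part (2), let $R$ be a $\Pi_2$ ring and let $A$ be determinant liftable. Choose $X$ with $\Tr(AX)=1$ and $\det(X)=0$. Then $X$ is unimodular, hence extendable. As $\det(X)=0$, the table applied to $X$ gives a non-full $Y$ with $\Tr(XY)=1$. By Lemma \ref{L1} we have $X=XYX$, so $X$ is non-full as well, and $A$ is simply extendable. By part (1), the two classes of matrices therefore coincide. Conversely, if they coincide, then $R$ is a $\Pi_2$ ring, since a unimodular matrix of determinant $0$ is trivially determinant liftable. \qed

\section{An equation for weak determinant liftability}\label{S5}

In \cite{CPV2}, Thm.\ 6.1, the `only if' part of the next statement is obtained when $R$ is reduced or $\det(A)$ is not a zero divisor. Neither assumption is needed.

\begin{theorem}\label{TH5}
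Let $A$ and $\delta$ be as in Theorem \ref{TH1}. Then $A$ is weakly determinant liftable iff the following equation is solvable in $R$:
$$1-ax-by-cz-dw+\delta(xw-yz)=0.$$
\end{theorem}

\begin{proof}
With $Z:=\begin{bmatrix} x & z\\ y & w\end{bmatrix}$, the equation reads $\det(I_2-AZ)=0$. If it holds, then $A-\delta\adj(Z)=\adj(I_2-AZ)A$ has determinant $0$. Conversely, if $A$ is weakly determinant liftable, Theorem \ref{TH2} gives a matrix $X$ and an element $v\in R$ with $\det(X)=0$ and $\Tr(AX)=1-v\delta$. For $Z:=X+v\adj(A)$ we get $I_2-AZ=\Tr(AX)I_2-AX=\adj(AX)$, which has determinant $0$.
\end{proof}

\section{Applications to $J_{2,1}$ rings}\label{S6}

To prove Theorem \ref{TH4} we quote Kaplansky's criterion (see \cite{kap}, Thm.\ 5.2 and, for the present form, \cite{GH2}, Thm.\ 6): {\it a Hermite ring $R$ is an elementary divisor ring iff for every $(a,b,c)\in Um(R^3)$ there are $e,f\in R$ with $(ae,be+cf)\in Um(R^2)$.}

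Part (1) is Theorem \ref{TH1} combined with the case $(\Psi,\Delta)=(1,0)$ of Definition \ref{def2}.

For part (2), let $R$ be both a $J_{2,1}$ ring and a $\Pi_2$ ring, and let $(a,b,c)\in Um(R^3)$. By part (1) and Theorem \ref{TH3}(2), the matrix $\begin{bmatrix} a & b\\ 0 & c\end{bmatrix}$ is simply extendable. Equation (\ref{EQ2}) then gives $e,f,s,t\in R$ with $aes+(be+cf)t=1$, so Kaplansky's criterion applies. Conversely, let $R$ be an elementary divisor ring and let $A\in Um\bigl(\mathbb M_2(R)\bigr)$. Write $A=M\Diag(u,uq)N$ with $M$ and $N$ invertible. As $u$ divides every entry of $A$, it is a unit. The non-full matrix $X:=N^{-1}\Diag(u^{-1},0)M^{-1}$ satisfies $\Tr(AX)=1$, so $A$ is simply extendable. Hence $R$ is a $\Pi_2$ ring.

For part (3), it remains to see that a Hermite domain is a $\Pi_2$ ring. By Theorem \ref{TH3}(3), it suffices to show that every $N\in\mathbb M_2(R)$ with $\det(N)=0$ is non-full. Write the columns of $N$ as $gp$ and $q$, with $g\in R$ and $p$ unimodular. If $g=0$, then $N=q\begin{bmatrix} 0 & 1\end{bmatrix}$. Otherwise $\det(N)=0$ gives $p_1q_2=p_2q_1$. Choosing $\lambda_1,\lambda_2\in R$ with $\lambda_1p_1+\lambda_2p_2=1$, we get $q=(\lambda_1q_1+\lambda_2q_2)p$, so $N$ is again non-full. \qed

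\medskip
We close with a $J_{2,1}$ ring that is not an elementary divisor ring, and hence not a $\Pi_2$ ring. The ring is a known one, but we have not seen it noted that it is a $J_{2,1}$ ring.

\begin{example}\label{EX1}
\normalfont
Gillman and Henriksen constructed a topological space whose ring $R$ of continuous real functions is a Hermite ring but not an elementary divisor ring (see \cite{GH1}, Ex.\ 4.11). We check that $R$ is a $WJ_{2,1}$ ring.

Let $(a,b,c,d)\in Um(R^4)$ and $\Psi,\Delta\in R$. The two members of a unimodular pair have no common zero, so the pair can be divided by its Euclidean length. Hence we can write
$$(a+d,b-c)=r(u_1,u_2),\qquad (a-d,b+c)=s(v_1,v_2),\qquad u_1^2+u_2^2=v_1^2+v_2^2=1.$$
As $2$ is a unit, $a,b,c,d\in Rr+Rs$, so $rp+sq=\Psi$ for some $p,q\in R$. Put $h:=\Delta-p^2+q^2$, $m:=(h+1)/2$ and $n:=(h-1)/2$; thus $m^2-n^2=h$. Define
$$(\xi_1,\xi_2):=p(u_1,u_2)+m(-u_2,u_1),\qquad (\eta_1,\eta_2):=q(v_1,v_2)+n(-v_2,v_1),$$
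and $(x,y,z,w):=(\xi_1+\eta_1,\eta_2+\xi_2,\eta_2-\xi_2,\xi_1-\eta_1)$. Then
\begin{align*}
ax+by+cz+dw&=r(u_1\xi_1+u_2\xi_2)+s(v_1\eta_1+v_2\eta_2)=rp+sq=\Psi,\\
xw-yz&=\xi_1^2+\xi_2^2-\eta_1^2-\eta_2^2=p^2+m^2-q^2-n^2=\Delta.
\end{align*}
\end{example}

\begin{thebibliography}{99}

\bibitem{BBP} R.\ B.\ Bapat, K.\ P.\ S.\ Bhaskara Rao, K.\ Manjunatha Prasad, {\it Generalized inverses over integral domains}, Linear Algebra Appl.\ {\bf 140} (1990), 181--196.

\bibitem{BCW} H.\ Bass, E.\ H.\ Connell, D.\ L.\ Wright, {\it Locally polynomial algebras are symmetric algebras}, Invent.\ Math.\ {\bf 38} (1976/77), 279--299.

\bibitem{cal} G.\ C\u{a}lug\u{a}reanu, {\it The formula $ABA=\Tr(AB)A$ for matrices}, arXiv:2306.00801.

\bibitem{CPV1} G.\ C\u{a}lug\u{a}reanu, H.\ F.\ Pop, A.\ Vasiu, {\it Matrix invertible extensions over commutative rings. Part I: general theory}, J.\ Pure Appl.\ Algebra (2025), arXiv:2404.05780.

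\bibitem{CPV2} G.\ C\u{a}lug\u{a}reanu, H.\ F.\ Pop, A.\ Vasiu, {\it Matrix invertible extensions over commutative rings. Part II: determinant liftability}, Linear Algebra Appl.\ (2025), arXiv:2404.17656.

\bibitem{GH1} L.\ Gillman, M.\ Henriksen, {\it Rings of continuous functions in which every finitely generated ideal is principal}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 82} (1956), 366--391.

\bibitem{GH2} L.\ Gillman, M.\ Henriksen, {\it Some remarks about elementary divisor rings}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 82} (1956), 362--365.

\bibitem{HM} C.\ H\"agg, A.\ M\"ortberg, {\it A B\'ezout domain that is not an elementary divisor domain}, arXiv:2609.35229.

\bibitem{kap} I.\ Kaplansky, {\it Elementary divisors and modules}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 66} (1949), 464--491.

\bibitem{lor} D.\ Lorenzini, {\it Elementary divisor domains and B\'ezout domains}, J.\ Algebra {\bf 371} (2012), 609--619.

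\end{thebibliography}

\end{document}
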